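\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\numberwithin{equation}{section} \numberwithin{lem}{section}
\numberwithin{thm}{section} \numberwithin{cor}{section}
\numberwithin{pro}{section}

\begin{document}
\title[Irregular boundary layers in a Boussinesq fluid]{An elementary proof of the irregular boundary layer behavior in the steady flow of a Boussinesq fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 34E10, 34E20; Secondary: 34B15.}
\keywords{boundary layer, singular perturbation, Painlev\'{e} transcendent, non-degeneracy, Boussinesq fluid}

\begin{abstract}
We give a short proof of a theorem of Sourdis, which justifies the boundary layer expansions of Turcotte, Spence and Bau for convection in a heated vertical channel. The layers are described by two solutions of the Painlev\'{e}-I equation. We derive their non-degeneracy from one differential identity, and we use the normalized product of the two layer profiles as an approximate solution on the whole interval. The proof needs no variational methods, Morse index, cutoff functions or compactness arguments.
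\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem}
The model of Turcotte, Spence and Bau \cite{TSB} for steady convection of a Boussinesq fluid between two vertical walls reduces to
\begin{equation}\label{eqmain}
2u''=u^2-A(1-x^2),\quad x\in(-1,1);\qquad u(-1)=u(1)=0.
\end{equation}
Here $u$ is the vertical velocity, the walls are at $x=\pm1$, and $A>0$ measures the internal heating. We are interested in large $A$.

\subsection{Formal asymptotic analysis as $A\to\infty$}
Dropping the second derivative gives the outer solution $\sqrt{A(1-x^2)}$, whose slope is infinite at the walls. To see the layers that form there, put
\begin{equation}\label{eqscale}
\lambda=(2A)^{1/5},\quad \ell=2\lambda,\quad s=\lambda(1+x),\quad t=\lambda(1-x)=\ell-s,\quad u(x)=\lambda^2U(s).
\end{equation}
Then \eqref{eqmain} is equivalent to
\begin{equation}\label{eqU}
2U''=U^2-q^2,\quad s\in(0,\ell);\qquad U(0)=U(\ell)=0,
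\end{equation}
where
\[
q(s)=\sqrt{s-s^2/\ell}=\sqrt{st/\ell}.
\]
Setting $\ell=\infty$, so that $q=\sqrt s$, leads to a boundary value problem for the Painlev\'{e}-I equation:
\begin{equation}\label{eqP}
2y''=y^2-s,\quad s>0;\qquad y(0)=0,\qquad y-\sqrt s\to0\ \text{ as }s\to\infty.
\end{equation}
One therefore expects solutions of \eqref{eqU} that follow $q$ in the interior, and a solution of \eqref{eqP} near each endpoint.

\subsection{Rigorous known results}
Holmes and Spence \cite{HS} proved that \eqref{eqP} has a strictly increasing solution $Y_+$, and a solution $Y_-$ with $Y_-'(0)<0$ and exactly one local minimum. Hastings and Troy \cite{HT} showed that there are no others.

The link between \eqref{eqmain} and \eqref{eqP} was studied by Sourdis \cite{S}. He observed that the variational work of Dancer and Yan \cite{DY} on the Lazer--McKenna conjecture yields even solutions of \eqref{eqmain} with either profile. He then proved that $Y_-$ is non-degenerate, and used this to realize all four combinations of profiles, with error bounds and an estimate for the linearized operator. We know of no other proof of this last result.

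\subsection{The main result}
We prove \cite[Thm. 1.1]{S} in the following form.

\begin{thm}\label{thmmain}
Let $Y,Z\in\{Y_+,Y_-\}$. There are constants $A_1,C>0$ such that, for every $A>A_1$, problem \eqref{eqmain} has a solution $u=u_{YZ}$ satisfying
\begin{equation}\label{eqleft}
\left|u-(2A)^{\frac25}Y\big((2A)^{\frac15}(1+x)\big)\right|\le C\left[A^{\frac25}(1+x)+A^{\frac12}(1+x)^{\frac32}\right]
\end{equation}
for $-1\le x\le0$,
\begin{equation}\label{eqright}
\left|u-(2A)^{\frac25}Z\big((2A)^{\frac15}(1-x)\big)\right|\le C\left[A^{\frac25}(1-x)+A^{\frac12}(1-x)^{\frac32}\right]
\end{equation}
for $0\le x\le1$, and
\begin{equation}\label{eqmiddle}
\left|u-\sqrt{A(1-x^2)}\right|\le C(1-x^2)^{-2}
\end{equation}
for $-1<x<1$. Moreover, if $\varphi\in C^2[-1,1]$ vanishes at $\pm1$ and $-\varphi''+u_{YZ}\varphi=f$, then
\begin{equation}\label{eqlin}
\|\varphi\|_{L^\infty(-1,1)}\le CA^{-\frac25}\|f\|_{L^\infty(-1,1)}.
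\end{equation}
\end{thm}

In \cite{S} the boundary estimates are stated zone by zone. To recover them, fix any $D>0$ and $\delta\in(0,1]$. The second term in the bracket of \eqref{eqleft} is $2^{-1/10}\sqrt s$ times the first. So the error is $\mathcal O(A^{2/5})(1+x)$ for $0\le1+x\le(2A)^{-1/5}D$, and $\mathcal O(A^{1/2})(1+x)^{3/2}$ for $(2A)^{-1/5}D\le1+x\le\delta$. The same applies to \eqref{eqright}.

The only fact that we take from the literature is the one that the statement presupposes: the existence of $Y_\pm$, with $Y_+$ strictly increasing.

\subsection{Method of proof}
Like \cite{S}, we linearize about an approximate solution and apply the contraction principle. The simplification lies in the three ingredients of this scheme.

\emph{Non-degeneracy.} We keep from \cite{S} the idea of working with $w=Y_+-Y_-$, which is a positive solution of a nonlinear Schr\"odinger equation, and with its energy. In \cite{S}, following \cite{BO,FMT,KT}, one proves uniqueness for this equation and for a family of perturbations, identifies $w$ as a mountain pass point of each, and uses a bound on its Morse index. We replace all of this by the identity \eqref{eqG} below. It is the linearization of an identity for the quotient of two solutions, which goes back to \cite{KYY} and is used for uniqueness in \cite{S}. We exploit it by looking at the first critical point of the quotient, as Shioji and Watanabe \cite{SW} do in their uniqueness proof (see also \cite[Sec. 3]{F}). The quotient of a kernel element by the solution also appears in \cite[Sec. 6]{SZ}, for solutions assumed to have Morse index one.

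\emph{The approximate solution.} In \cite{S}, a modified outer solution is joined to the inner ones by cutoff functions at two scales. We simply take $\ell^{-1/2}Y(s)Z(t)$. This is a variant of the multiplicative composite expansion of formal asymptotics \cite{VD}, and its error is given by an exact three-term formula. We need this error only in the supremum norm, because one barrier gives both the decay of $Y_\pm-\sqrt s$ and the estimate \eqref{eqmiddle}. (A related barrier is used in \cite[Lem. 4.2]{S}.)

\emph{The linear estimate.} The blow-up argument of \cite{S} is replaced by variation of constants on a fixed interval.

\subsection{Outline of the paper}
Section \ref{secap} treats the profiles and the approximate solution, and Section \ref{seclin} the linearized operator. In Section \ref{secex} we solve \eqref{eqU} and estimate the solution. Section \ref{secproof} returns to the original variables. The appendix, which is not needed for the theorem, shows that \eqref{eqP} has no third solution.

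\subsection{Notation}
We write $\|\cdot\|$ for the supremum norm on $[0,\ell]$. Constants denoted by $C$, and those implied by $\mathcal O$, are independent of $\ell$ and $s$. We always have $t=\ell-s$, and $Z'(t)$, $Z''(t)$ denote the derivatives of $Z$ evaluated at $t$. The reflection $s\leftrightarrow t$ preserves \eqref{eqU} and exchanges the roles of $Y$ and $Z$, so estimates need to be proved only on the left half of the interval.

\section{Construction of an approximate solution $U_{ap}$}\label{secap}
\subsection{A barrier for the outer region}
In the next lemma $\ell=\infty$ is allowed.

\begin{lem}\label{lembar}
Let $2U''=U^2-q^2$, $U\ge0$ and $q\ge2$ on an interval $I\subset(0,\ell)$. Assume either that $I=[a,b]$, or that $\ell=\infty$, $I=[a,\infty)$ and $U-q\to0$ at infinity. If $K\ge1$ and the inequality
\[
|U-q|\le Kq^{-4}
\]
holds at the finite endpoints of $I$, then it holds throughout $I$.
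\end{lem}
\begin{proof}
The function $r=q^2$ satisfies $(r')^2=1-4r/\ell$ and $r''=-2/\ell$. Hence
\[
q''=-\tfrac14q^{-3},\qquad (q^{-4})''=6q^{-8}-20\ell^{-1}q^{-6}\le6q^{-8}.
\]
For the operator $Mv=-2v''+(U+q)v$ we obtain, since $U\ge0$ and $q^5\ge32$,
\[
M(U-q)=2q''=-\tfrac12q^{-3},\qquad M(q^{-4})\ge q^{-3}-12q^{-8}\ge\tfrac12q^{-3}.
\]
Thus $v_\pm=Kq^{-4}\pm(U-q)$ satisfy $Mv_\pm\ge0$, and so cannot have a negative interior minimum. They are nonnegative at the finite endpoints, and tend to zero at infinity if $I$ is unbounded. Therefore $v_\pm\ge0$.
\end{proof}

\subsection{The boundary layer profiles}
\begin{cor}\label{corasym}
Every solution $Y$ of \eqref{eqP} satisfies, as $s\to\infty$,
\begin{equation}\label{eqasym}
Y-\sqrt s=\mathcal O(s^{-2}),\qquad Y'=\mathcal O(s^{-1/2}),\qquad Y''=\mathcal O(s^{-3/2}).
\end{equation}
\end{cor}
\begin{proof}
The first bound is Lemma \ref{lembar} with $\ell=\infty$, $a$ large, and $K$ chosen according to the value $Y(a)$. The third follows from $2Y''=(Y-\sqrt s)(Y+\sqrt s)$. The second follows from $|Y'(s)|\le|Y(s+1)-Y(s)|+\max_{[s,s+1]}|Y''|$.
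\end{proof}

We now prove non-degeneracy.

\begin{pro}\label{pronondeg}
Let $Y$ be any solution of \eqref{eqP}. Then the solution of
\begin{equation}\label{eqpsi}
\psi''=Y\psi,\qquad\psi(0)=0,\quad\psi'(0)=1,
\end{equation}
is unbounded on $[0,\infty)$.
\end{pro}
\begin{proof}
If $Y=Y_+$, then $Y\ge0$ and so $\psi\ge s$. Assume from now on that $Y\ne Y_+$.

\emph{Step 1: the function $w$ and its energy.} The difference $w=Y_+-Y$ solves
\begin{equation}\label{eqw}
w''=\tfrac12(Y_++Y)w=Y_+w-\tfrac12w^2,\qquad w(0)=0.
\end{equation}
By \eqref{eqasym}, $w=\mathcal O(s^{-2})$ and $w',w''\to0$ at infinity. Since $w''<0$ wherever $w<0$, there is no negative minimum, and so $w\ge0$. As a nontrivial solution of a linear equation, $w$ has no double zero. Hence $w>0$ on $(0,\infty)$ and $w'(0)>0$. The energy
\[
E=(w')^2-Y_+w^2+\tfrac13w^3
\]
tends to zero at infinity and satisfies $E'=-Y_+'w^2$. Because $Y_+$ is strictly increasing, $E>0$ on $[0,\infty)$.

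\emph{Step 2: the identity.} The quotient $h=\psi/w$ is smooth on $[0,\infty)$, with $h(0)=1/w'(0)>0$. By \eqref{eqpsi} and \eqref{eqw},
\begin{equation}\label{eqh}
(w^2h')'=w\psi''-\psi w''=-\tfrac12w^3h,\qquad\text{so that}\qquad w^2h'=-\tfrac12\int_0^sw^3h.
\end{equation}
Define
\[
G=ww'h'+\tfrac16w^3h.
\]
Then $G(0)=0$. Writing the first term as $(w'/w)(w^2h')$ and using \eqref{eqh}, we see that the two terms $\mp\frac12w^2w'h$ in $G'$ cancel. By \eqref{eqw}, what remains is
\begin{equation}\label{eqG}
G'=\left(ww''-(w')^2+\tfrac16w^3\right)h'=-Eh'.
\end{equation}

\emph{Step 3: $G$ is positive and increasing.} By \eqref{eqh}, $h'<0$ for small $s>0$. Suppose that $h'$ has a first zero $s_1>0$. Then \eqref{eqG} gives
\[
\tfrac16w(s_1)^3h(s_1)=G(s_1)>0.
\]
Since $h$ decreases on $[0,s_1]$, it is positive on this whole interval. But then \eqref{eqh} gives $h'(s_1)<0$, a contradiction. So $h'<0$, and therefore $G'>0$, on $(0,\infty)$.

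\emph{Step 4: conclusion.} In terms of $\psi$,
\[
G=w'\psi'-\left(\frac{(w')^2}{w}-\frac{w^2}{6}\right)\psi.
\]
For large $s$ we have $w''>0$ by \eqref{eqw}, and hence $w'<0$. L'H\^opital's rule then gives $\lim_{s\to\infty}(w')^2/w=\lim_{s\to\infty}2w''=0$. Thus the coefficients of both $\psi'$ and $\psi$ tend to zero. If $\psi$ were bounded, the mean value theorem would provide points $s_n\in(n,n+1)$ with $\psi'(s_n)$ bounded. Then $G(s_n)\to0$, contrary to Step 3.
\end{proof}

\subsection{The global approximation $U_{ap}$}
Fix solutions $Y,Z$ of \eqref{eqP}. For $\ell\ge2$, define
\[
U_{ap}(s)=\ell^{-1/2}\,Y(s)\,Z(t),\qquad R=2U_{ap}''-U_{ap}^2+q^2.
\]
Note that $U_{ap}(0)=U_{ap}(\ell)=0$.

\begin{pro}\label{proap}
There are constants $C_0,L>0$, independent of $\ell$, such that:
\begin{enumerate}
\item[(i)] $|U_{ap}-Y(s)|\le C_0\ell^{-1}(s+s^{3/2})$ for $0\le s\le\ell/2$, and likewise with $Z,t$ in place of $Y,s$;
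\item[(ii)] $\|R\|\le C_0\ell^{-1}$;
\item[(iii)] $U_{ap}\ge2$ and $q\ge2$ whenever $L\le s\le\ell-L$.
\end{enumerate}
\end{pro}
\begin{proof}
Put $\alpha=\ell^{-1/2}Y(s)$ and $\beta=\ell^{-1/2}Z(t)$, and let $s\le\ell/2\le t$. By \eqref{eqasym}, $\beta=\sqrt{1-s/\ell}+\mathcal O(\ell^{-5/2})$, so
\begin{equation}\label{eqbeta}
|1-\beta|\le C(1+s)/\ell.
\end{equation}
Since $U_{ap}=\beta Y(s)$ and $|Y(s)|\le C\min\{s,\sqrt s\}$, this proves (i).

The equations for $Y$ and $Z$ give
\[
U_{ap}^2-q^2=\frac{(Y^2-s)Z^2+s(Z^2-t)}{\ell}=2\beta^2Y''+\frac{2s}{\ell}Z''.
\]
Subtracting this from $2U_{ap}''=2\beta Y''+2\alpha Z''-4\ell^{-1/2}Y'Z'$, we find
\[
R=2\beta(1-\beta)\,Y''(s)+2\Big(\alpha-\frac s\ell\Big)Z''(t)-4\ell^{-1/2}\,Y'(s)Z'(t).
\]
By \eqref{eqasym}, the quantities $\alpha$, $\beta$, $Y'(s)$ and $(1+s)Y''(s)$ are bounded, while $Z'(t)=\mathcal O(\ell^{-1/2})$ and $Z''(t)=\mathcal O(\ell^{-3/2})$. In view of \eqref{eqbeta}, each of the three terms is $\mathcal O(\ell^{-1})$. This proves (ii).

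Finally, choose $L\ge128$ such that $Y(s),Z(s)\ge\frac12\sqrt s$ for $s\ge L$. On $[L,\ell-L]$ we then have $q^2\ge\frac12\min\{s,t\}\ge64$ and $U_{ap}\ge q/4$, which proves (iii).
\end{proof}

\section{Linear analysis}\label{seclin}
Let $\mathcal L\varphi=-\varphi''+U_{ap}\varphi$, acting on functions $\varphi\in C^2[0,\ell]$ with $\varphi(0)=\varphi(\ell)=0$.

\begin{pro}\label{prolin}
There is a constant $C_1$ such that, for all large $\ell$, the operator $\mathcal L$ is a bijection onto $C[0,\ell]$ and
\[
\|\varphi\|\le C_1\|\mathcal L\varphi\|.
\]
\end{pro}
\begin{proof}
It suffices to prove the estimate, since a linear two-point problem with trivial kernel is always solvable. Let $f=\mathcal L\varphi$, and let $\psi$ be as in \eqref{eqpsi}. By Proposition \ref{pronondeg}, we can fix $T>L$, independent of $\ell$, such that
\begin{equation}\label{eqT}
|\psi(T)|\ge2\max_{[0,L]}|\psi|.
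\end{equation}
Let $\ell\ge2T$. On $[0,T]$ we have $-\varphi''+Y\varphi=f+(Y-U_{ap})\varphi$, and $|Y-U_{ap}|\le C/\ell$ by Proposition \ref{proap}(i). Variation of constants on this fixed interval gives
\[
|\varphi-\varphi'(0)\psi|\le m\quad\text{on }[0,T],\qquad\text{where }m=C\left(\|f\|+\ell^{-1}\|\varphi\|\right).
\]
Taking $s=T$, we get $|\varphi'(0)\psi(T)|\le\|\varphi\|+m$. By \eqref{eqT}, it follows that
\[
|\varphi|\le\tfrac12\|\varphi\|+\tfrac32m\quad\text{on }[0,L].
\]
The same argument with $Z$ gives such a bound on $[\ell-L,\ell]$. If instead $|\varphi|$ attains its maximum in $(L,\ell-L)$, then $\varphi\varphi''\le0$ and $U_{ap}\ge2$ at that point, and so $2\|\varphi\|\le\|f\|$. In every case
\[
\|\varphi\|\le\left(\tfrac12+C\ell^{-1}\right)\|\varphi\|+C\|f\|,
\]
and the estimate follows for large $\ell$.
\end{proof}

\section{Existence of solutions and estimates}\label{secex}
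The function $U=U_{ap}+\phi$ solves \eqref{eqU} exactly when
\begin{equation}\label{eqphi}
2\mathcal L\phi=R-\phi^2,\qquad\phi(0)=\phi(\ell)=0.
\end{equation}

\begin{pro}\label{proex}
For large $\ell$, problem \eqref{eqphi} has a solution with $\|\phi\|\le C/\ell$. Moreover, with $U=U_{ap}+\phi$, every $\varphi\in C^2[0,\ell]$ that vanishes at both endpoints satisfies
\begin{equation}\label{eqlinU}
\|\varphi\|\le2C_1\|-\varphi''+U\varphi\|.
\end{equation}
\end{pro}
\begin{proof}
Put $\rho=C_0C_1/\ell$, and take $\ell$ so large that $C_1\rho\le\frac12$. On the ball $\|\phi\|\le\rho$ of $C[0,\ell]$, the map $\mathcal T\phi=\frac12\mathcal L^{-1}(R-\phi^2)$ satisfies
\[
\|\mathcal T\phi\|\le\tfrac12\rho+\tfrac12C_1\rho^2\le\rho,\qquad
\|\mathcal T\phi_1-\mathcal T\phi_2\|\le C_1\rho\|\phi_1-\phi_2\|\le\tfrac12\|\phi_1-\phi_2\|.
\]
It therefore has a fixed point $\phi$, which solves \eqref{eqphi}. If $f=-\varphi''+U\varphi$, then $\mathcal L\varphi=f-\phi\varphi$. Hence $\|\varphi\|\le C_1\|f\|+\frac12\|\varphi\|$, which is \eqref{eqlinU}.
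\end{proof}

\begin{pro}\label{proest}
For large $\ell$, this solution $U$ satisfies
\begin{equation}\label{eqin}
|U-Y(s)|\le C\ell^{-1}(s+s^{3/2}),\qquad0\le s\le\ell/2,
\end{equation}
the same bound with $Z,t$ in place of $Y,s$, and
\begin{equation}\label{eqout}
|U-q|\le Cq^{-4},\qquad0<s<\ell.
\end{equation}
\end{pro}
\begin{proof}
On $[0,1]$ the function $U_{ap}$ is bounded uniformly in $\ell$, so \eqref{eqphi} gives $\phi''=\mathcal O(\ell^{-1})$. Therefore
\[
\max_{[0,1]}|\phi'|\le|\phi(1)-\phi(0)|+\max_{[0,1]}|\phi''|\le C/\ell,
\]
and $|\phi(s)|\le Cs/\ell$ on $[0,1]$. For $s\ge1$ the last bound follows from $\|\phi\|\le C/\ell$. Together with Proposition \ref{proap}(i), this proves \eqref{eqin}.

In particular, $U$ is bounded uniformly in $\ell$ on $[0,L]\cup[\ell-L,\ell]$, where also $q\le\sqrt L$. So $q^4|U-q|\le K$ on this set, for some $K\ge1$ independent of $\ell$. On $[L,\ell-L]$ we have $q\ge2$ and $U\ge2-\|\phi\|\ge0$. Lemma \ref{lembar} extends the inequality to this interval, which proves \eqref{eqout}.
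\end{proof}

\section{Proof of the main result}\label{secproof}
Let $u(x)=\lambda^2U(s)$, with $U$ from Proposition \ref{proex}. By \eqref{eqscale}, $u$ solves \eqref{eqmain}, and
\begin{gather*}
\lambda^2\ell^{-1}(s+s^{3/2})=\tfrac12(2A)^{\frac25}(1+x)+\tfrac12(2A)^{\frac12}(1+x)^{\frac32},\\
\lambda^2q=\sqrt{A(1-x^2)},\qquad\lambda^2q^{-4}=4(1-x^2)^{-2}.
\end{gather*}
Multiplying the estimates of Proposition \ref{proest} by $\lambda^2$, we obtain \eqref{eqleft}, \eqref{eqright} and \eqref{eqmiddle}. In the variable $s$, the equation $-\varphi_{xx}+u\varphi=f$ reads $-\varphi_{ss}+U\varphi=(2A)^{-2/5}f$. Hence \eqref{eqlinU} gives \eqref{eqlin}, and Theorem \ref{thmmain} follows. \qed

\appendix
\section{Uniqueness for problem (\ref{eqP})}
The proof above applies to arbitrary solutions $Y,Z$ of \eqref{eqP}, so it does not depend on their number. For completeness, we recover the result of \cite{HT} from the nonlinear version of \eqref{eqG}. The argument is that of \cite[App. A]{S}, with its shooting step removed by the device of \cite{SW}.

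\begin{pro}
The only solutions of \eqref{eqP} are $Y_+$ and $Y_-$.
\end{pro}
\begin{proof}
Suppose that there are two distinct solutions other than $Y_+$. Step 1 in the proof of Proposition \ref{pronondeg} associates to them positive functions $w_1,w_2$, with positive energies $E_1,E_2$ that tend to zero at infinity. We may assume that $w_2'(0)>w_1'(0)$. Then $H=w_2/w_1$ is smooth and positive on $[0,\infty)$, $H(0)>1$, and
\begin{equation}\label{eqH}
w_1^2H'=-\tfrac12\int_0^sw_1^3H(H-1).
\end{equation}
The function
\[
F=E_2-H^2E_1=(w_2')^2-H^2(w_1')^2+\tfrac13w_1^3H^2(H-1)
\]
satisfies $F(0)=0$ and $F'=-2HH'E_1$. By \eqref{eqH}, $H'<0$ for small $s>0$. At a first positive zero $s_1$ of $H'$, we would have $w_2'=Hw_1'$ and $F>0$, hence $H(s_1)>1$. Then $H>1$ on $[0,s_1]$, and \eqref{eqH} would give $H'(s_1)<0$. So $H'<0$ on $(0,\infty)$, and $F$ is positive and increasing. This contradicts $F<E_2\to0$.
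\end{proof}

\end{document}
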